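\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\meas}{meas}
\newcommand{\R}{\mathbb R}
\newcommand{\Uad}{U_\textup{ad}}
\newcommand{\uopt}{\bar u}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ds}{\mathrm d_s}
\newcommand{\jt}{\langle\tau\rangle}

\title{A maximum principle for parabolic bang-bang optimal control
problems and error estimates without structural assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

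\begin{document}
\maketitle

\noindent{\small{\bf Abstract:}
We study tracking problems for the heat equation with box constraints and
no control cost. The known convergence rates for the controls rest on
source, measure or growth conditions on the unknown solution. We remove
these conditions for a time-dependent control acting through an arbitrary
distributed, boundary or point actuator. The tool is a maximum principle
for the inverse of the reduced Hessian. For all sufficiently smooth data
the optimal control has bounded variation, whether or not it has singular
arcs. We determine the exact worst-case $L^1$ rate of Tikhonov
regularization for every actuator. We prove that the implicit Euler finite
element controls converge in $L^1$ with order $k\abs{\log k}$, uniformly in
the regularization parameter $\alpha\ge0$. Optimal controls can jump if and
only if the actuator belongs to $H^{-1}$. For Dirichlet boundary controls
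depending on space and time, we obtain bounded variation and the rate
$\alpha\abs{\log\alpha}$ in every dimension.}

\section{Introduction}

The subject of this article is the family of optimal control problems
\begin{equation}\tag{$\mathbb P_\alpha$}\label{OCP}
 \min_{u\in\Uad}\ \frac12\norm{Su-z}^2_{L^2(I\times\Omega)}
   +\frac\alpha2\norm u^2_{L^2},\qquad\alpha\ge0,
\end{equation}
where $S$ is a control-to-state operator of the heat equation and $\Uad$ is
defined by bounds $a\le u\le b$. Our main concern is the limit problem
$(\mathbb P_0)$. Its solution $\uopt_0$ equals $a$ or $b$ wherever the
\emph{switching function} $\psi_0=S^*(S\uopt_0-z)$ is nonzero, and it is
called \emph{bang-bang} if it takes no other values. Intervals on which
$\psi_0$ vanishes are called \emph{singular arcs}.

Convergence rates for the controls have been proved for Tikhonov
regularization in \cite{WW11}, \cite{Dan18}, for discretized stationary
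problems in \cite{DH12}, \cite{Jor23}, \cite{FJ26}, and for discretized
parabolic problems in \cite{vDH17}, \cite{BPV19}. All of them require a
hypothesis on the unknown solution: a source condition, a growth condition,
or the measure condition
\begin{equation}\label{E:meas}
 \meas\{\abs{\psi_0}\le\epsilon\}\le C\epsilon^\kappa
 \qquad\text{for all }\epsilon>0.
\end{equation}
For a \emph{located control} $u(t)g(x)$ with $g\in H^1_0(\Omega)$,
von~Daniels and Hinze \cite{vDH17} deduce from \eqref{E:meas} with
$\kappa=1$ the $L^1$ error bound $C(\alpha+h^2+k^{4/3})$, where $h$ and $k$
are the mesh sizes in space and time. Without a hypothesis on the solution
they obtain the order $k+h$ for the state and no rate for the control.
Condition \eqref{E:meas} excludes singular arcs, and it cannot be read off
from the data. We know of no convergence rate for the controls of
$(\mathbb P_0)$ in the literature that requires only smooth data.

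We prove such rates here. We allow every actuator $g$ for which $S$ is
bounded, including boundary and point actuators. Under a smoothness
assumption on the data which is weaker than that of \cite{vDH17}, we show
the following.
\begin{enumerate}
\item The optimal controls $\uopt_\alpha$ are bounded in $BV(I)$, and they
depend Lipschitz continuously in $L^1(I)$ on the data, uniformly for
$\alpha\ge0$ (Theorem~\ref{T:BV}).
\item The regularization error in $L^1(I)$ is at most $C\omega(\alpha)$ with
an explicit function $\omega(\alpha)\le C\sqrt\alpha$ determined by the
actuator. This rate is attained for every actuator (Theorem~\ref{T:reg}
and Table~\ref{tab}).
\item Jumps of $\uopt_0$ are possible if and only if $g\in H^{-1}$
(Theorem~\ref{T:jump}). Thus point controls in two and three dimensions are
continuous, and they are never bang-bang unless they are constant.
\item If the spatial error is $O(k)$, the implicit Euler finite element
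controls satisfy (Theorem~\ref{T:main})
\[
 \norm{\uopt_0-\uopt_{\alpha,kh}}_{L^1(I)}
 \le C\bigl(\omega(\alpha)+k\abs{\log k}\bigr)\qquad\text{for all }\alpha\ge0.
\]
The order in $k$ is optimal up to the logarithm. In particular, no
regularization is needed, even on singular arcs.
\end{enumerate}
The method also applies to Dirichlet boundary controls which depend on
space and time (Theorem~\ref{T:dir}).

All this follows from one observation. After a reflection at the final time,
the Hessian $S^*S$ becomes a convolution operator $G$ on the real line, and
$G(\alpha+G)^{-1}$ is the convolution with a \emph{nonnegative} function of
mass less than one. The optimality system therefore behaves like a scalar
equation with a maximum principle, although it couples a forward and a
backward equation and $g$ may change sign. The same is true after
discretization, with no angle condition on the mesh.

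Several ingredients are classical. The positivity just mentioned is an
instance of the correspondence between Stieltjes functions and complete
Bernstein functions \cite{SSV12}. Completely monotone kernels have been used
in other optimization problems in \cite{SS17} and \cite{PBR19}. Our $L^1$
comparison lemma is a form of the contraction principle of Brezis and
Strauss \cite{BS73}. A $BV$ estimate for a second order semilinear equation
gives the regularity of optimal potentials in \cite{BCM23}. The absence of
jumps for rough actuators is analogous to the separation of phases in the
two-phase fractional obstacle problem \cite{ALP15}.

Our argument does not cover controls distributed over $I\times\Omega$, for
which the inverse Hessian has fourth order in space. Also, when
\eqref{E:meas} is known to hold with $\kappa\ge1$, the scheme of
\cite{vDH17} has a higher order in $k$ than piecewise constant controls can
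have. Theorem~\ref{T:any} describes what the maximum principle gives for
such schemes.

Section~\ref{S:cont} contains the maximum principle and its consequences for
the continuous problem. Section~\ref{S:disc} treats the discretization, and
Section~\ref{S:dir} treats Dirichlet boundary controls.

\section{The continuous problem}\label{S:cont}

\subsection{Setting and basic properties}

Let $I=(0,T)$ and $H=L^2(\Omega)$, with norm $\norm\cdot$ and inner product
$(\cdot,\cdot)$. Let $A$ be a self-adjoint operator in $H$ with an
orthonormal basis of eigenfunctions $\varphi_j$ and eigenvalues
$0<\lambda_1\le\lambda_2\le\dots$, for instance the negative Dirichlet
Laplacian. We write $x_j=(x,\varphi_j)$ and $L=A^{-1}$. An \emph{actuator}
is any nonzero $g\in D(A)^*$. We put $g_j=\langle g,\varphi_j\rangle$ and
\[
 w:=A^{-1}g=\sum_j\lambda_j^{-1}g_j\varphi_j\in H .
\]
The state equation is
\begin{equation}\label{E:state}
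 y'+Ay=u(t)\,g,\quad\text{or equivalently}\quad Ly'+y=u(t)\,w,
 \qquad y(0)=y_0 .
\end{equation}
Its solution is $y=Su+e^{-tA}y_0$. The operator $S:L^2(I)\to L^2(I,H)$ is
injective, has norm at most $\norm w$, and has the adjoint
\begin{equation}\label{E:adj}
 S^*\zeta=\sum_jg_jp_j,\qquad
 p_j(t)=\int_t^Te^{-\lambda_j(s-t)}\zeta_j(s)\,ds .
\end{equation}
Given a desired state $y_d$ and numbers $a<b$, we consider \eqref{OCP} with
\[
 z=y_d-e^{-tA}y_0,\qquad \Uad=\{u\in L^2(I)\mid a\le u\le b\},
\]
and we put $\bar b=\max(\abs a,\abs b)$.

\begin{assu}\label{A:data}
Let $X=D(A)+\R w$, normed by
$\norm x_X=\inf\{\norm{Ax_0}+\abs c\mid x=x_0+cw\}$. We assume
$y_0\in X$ and $y_d\in W^{2,1}(I,H)\cap W^{1,1}(I,X)$.
\end{assu}

This is our only assumption on the data in Sections~\ref{S:cont}
and~\ref{S:disc}. It is implied by \cite[Assumption~7]{vDH17}. Constants
$c,C>0$ may depend on the data, but never on $\alpha$, $k$ or $h$, and
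$\simeq$ denotes two-sided bounds with such constants.

The following facts hold for any bounded injective $S$, see
\cite[Section~2]{Dan18}.

\begin{lemm}\label{L:basic}
For $\alpha\ge0$, problem \eqref{OCP} has a unique solution $\uopt_\alpha$.
A control $u\in\Uad$ is this solution if and only if
$\psi=\alpha u+S^*(Su-z)$ satisfies, almost everywhere,
\begin{equation}\label{E:sign}
 \psi(t)\,(v-u(t))\ge0\qquad\text{for all }v\in[a,b].
\end{equation}
Moreover $\uopt_\alpha\to\uopt_0$ in $L^2$ as $\alpha\to0$, and
\begin{equation}\label{E:stateerr}
 \norm{S(\uopt_\alpha-\uopt_0)}^2_{L^2(I,H)}
 \le\bar b\,\alpha\norm{\uopt_\alpha-\uopt_0}_{L^1}.
\end{equation}
\end{lemm}

The actuator enters our results through the function
\[
 \hat G(\tau):=\sum_j\frac{g_j^2}{\lambda_j^2+\tau^2}
 =\sup_{0\ne\phi\in D(A)}
 \frac{\langle g,\phi\rangle^2}{\norm{A\phi}^2+\tau^2\norm\phi^2}.
\]
With $\jt=(1+\tau^2)^{1/2}$ we always have $\hat G\ge c\jt^{-2}$. We say
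that $g$ has \emph{order $m$} if $\hat G\simeq\jt^{-m}$. None of the
theorems requires $g$ to have an order.

\begin{exam}\label{X:act}
Let $\Omega\subset\R^d$, $d\le3$, be bounded and either smooth or a convex
polyhedron, and let $\theta\ne0$ be a smooth function on $\partial\Omega$.
Unless stated otherwise, $A=-\Delta$ with Dirichlet conditions.
\begin{enumerate}
\item Every nonzero $g\in L^2(\Omega)$ has order $2$.
\item The Neumann actuator $\partial_\nu y=u(t)\theta$, with $A=1-\Delta$
under Neumann conditions and
$\langle g,\phi\rangle=\int_{\partial\Omega}\theta\phi$, has order $3/2$.
\item The point actuator $\langle g,\phi\rangle=\phi(x_0)$, $x_0\in\Omega$,
has order $2-d/2$.
\item The Dirichlet actuator $y|_{\partial\Omega}=u(t)\theta$, with
$\langle g,\phi\rangle=-\int_{\partial\Omega}\theta\,\partial_\nu\phi$, has
order $1/2$.
\end{enumerate}
Indeed, the trace and Agmon inequalities give
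$\abs{\langle g,\phi\rangle}\le C\norm\phi^{m/2}\norm{A\phi}^{1-m/2}$, which
is the upper bound. For the lower bounds in the last three cases, take for
large $\tau$ the test functions $\vartheta\chi(\sqrt\tau\varrho)$,
$\chi(\sqrt\tau\abs{x-x_0})$ and $\vartheta\varrho\chi(\sqrt\tau\varrho)$.
Here $\chi$ is a cutoff equal to one near zero, $\varrho$ is the distance to
the boundary, and $\vartheta$ is a bump function on a smooth part of the
boundary with $\int\theta\vartheta\neq0$, extended constantly along normals.
\end{exam}

\subsection{A maximum principle}

We transfer the problem to the real line. A function on $\R$ is called
\emph{odd} if $f(2T-t)=-f(t)$. For $u\in L^2(I)$, we denote by $U$ the odd
function which equals $u$ on $I$ and vanishes for $t<0$. We write
$\norm\cdot_p$ for the norm of $L^p(\R)$ and $\hat f$ for the Fourier
transform. For functions with values in a Banach space we put
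\[
 \ds f=f(\cdot+s)-f,\qquad
 \norm f_{BV}=\norm f_{L^1}+\sup_{s\ne0}\abs s^{-1}\norm{\ds f}_{L^1}.
\]
A kernel is identified with its convolution operator, and a number with that
multiple of the identity.

The kernel $E_\lambda(t)=e^{-\lambda\abs t}/(2\lambda)$ has the transform
$(\lambda^2+\tau^2)^{-1}$. For $x\in H$ and $V\in L^1(\R,H)$ we define
\[
 K_x=\sum_j\lambda_jg_jx_jE_{\lambda_j},\qquad
 \cG V=\int_\R K_{V(s)}(\cdot-s)\,ds,\qquad
 G=K_w=\sum_jg_j^2E_{\lambda_j}.
\]
Then $\norm{K_x}_1\le\norm w\norm x$, and the transform of $G$ is the
function $\hat G$ introduced above.

The data are encoded in one function. Put $z_0=y_d(0)-y_0$. Let $W^0,W^1$ be
the odd functions which equal $y_d,y_d'$ on $I$, and which equal
$(1+t)_+z_0$ and its derivative for $t<0$. Then
\[
 W:=W^0+LW^1,\qquad W^0,\,W\in BV(\R,X),\qquad W^1\in BV(\R,H).
\]
More precisely, $W$ has compact support and is piecewise $W^{1,1}$ with
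values in $X$, with finitely many jumps, none of which lies in $I$.

\begin{lemm}[Reflection]\label{L:refl}
For $u\in L^2(I)$ we have $S^*(Su-z)=GU-\cG W$ on $I$.
\end{lemm}
\begin{proof}
Extend $\zeta=y-y_d$ continuously by $-(1+t)_+z_0$ for $t\le0$. Then
$L\zeta'+\zeta=V:=Uw-W$ on $(-\infty,T)$. Define $p_j$ by \eqref{E:adj} for
all $t\le T$. It is bounded, $p_j(T)=0$, and
$\lambda_j^2p_j-p_j''=\zeta_j'+\lambda_j\zeta_j=\lambda_jV_j$. Its odd
extension solves the same equation on $\R$, so
$p_j=\lambda_jE_{\lambda_j}V_j$. Multiply by $g_j$ and sum.
\end{proof}

Let $U_\alpha$ be the extension of $\uopt_\alpha$, and define the odd function
\begin{equation}\label{E:Psi}
 \Psi_\alpha:=(\alpha+G)U_\alpha-\cG W .
\end{equation}
If two odd pairs $(U,\Psi)$ and $(\tilde U,\tilde\Psi)$ of extended
admissible controls and multipliers satisfy \eqref{E:sign} on $I$, then,
outside a null set,
\begin{equation}\label{E:mono}
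 \bigl(U(t)-\tilde U(t')\bigr)\bigl(\Psi(t)-\tilde\Psi(t')\bigr)\le0
\end{equation}
whenever $t$ and $t'$ lie in the same component of $\R\setminus\{0,T,2T\}$.
On $I$ this follows by adding the two inequalities, on $(T,2T)$ it follows by
reflection, and elsewhere both controls vanish.

\begin{theo}[Positivity]\label{T:markov}
For $\alpha>0$ there is an even function $P_\alpha\in L^1(\R)$ with
\[
 P_\alpha\ge0,\qquad \hat P_\alpha=\frac{\hat G}{\alpha+\hat G},\qquad
 \norm{P_\alpha}_1=\hat P_\alpha(0)<1 .
\]
Hence $\alpha+G$ has the inverse $R_\alpha=\alpha^{-1}(1-P_\alpha)$ on every
$L^p(\R)$. Furthermore,
\begin{equation}\label{E:data}
 \norm{R_\alpha K_x}_1\le C\norm x_X,\qquad
 \norm{R_\alpha\cG V}_1\le C\norm V_{L^1(\R,X)} .
\end{equation}
\end{theo}
\begin{proof}
Suppose first that only finitely many $g_j$ are nonzero, and regard $A$ as a
diagonal matrix. Then $\hat G(\tau)=\phi(\tau^2)$ with
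$\phi(s)=g^\top(A^2+s)^{-1}g$. The Sherman--Morrison formula and the
spectral theorem give
\begin{equation}\label{E:SM}
 \frac{\phi(s)}{\alpha+\phi(s)}
 =\frac1\alpha\,g^\top\Bigl(A^2+\frac1\alpha gg^\top+s\Bigr)^{-1}g
 =\sum_{i\ge1}c_i\frac{\mu_i^2}{\mu_i^2+s}
\end{equation}
with $\mu_i>0$ and $c_i\ge0$. Taking $s=0$ shows $c_0:=1-\sum_{i\ge1}c_i>0$.
Thus $P_\alpha=\sum_{i\ge1}c_i\mu_i^2E_{\mu_i}\ge0$ and
$\alpha R_\alpha=c_0+\sum_{i\ge1}c_i(1-\mu_i^2E_{\mu_i})$.
Comparing transforms, we see that
$(1-\mu^2E_\mu)E_\lambda=(1-\lambda^2E_\lambda)E_\mu$. The $L^1$ norm of this
kernel is therefore at most
$2\min(\lambda^{-2},\mu^{-2})\le4/(\lambda^2+\mu^2)$. Consequently
\begin{equation}\label{E:RE}
 \norm{R_\alpha E_\lambda}_1
 \le\frac4{\alpha\lambda^2}
   \Bigl(c_0+\sum_{i\ge1}c_i\frac{\lambda^2}{\mu_i^2+\lambda^2}\Bigr)
 =\frac4{\lambda^2(\alpha+\hat G(\lambda))}.
\end{equation}

For general $g$, the partial sums $G^n$ converge to $G$ in $L^1$. The
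corresponding inverses are measures of norm at most $2/\alpha$, and
$R^n_\alpha-R^l_\alpha=R^n_\alpha(G^l-G^n)R^l_\alpha$. So $P^n_\alpha$
converges in $L^1$. The limit has the stated properties, and \eqref{E:RE}
persists.

It remains to prove \eqref{E:data}. We have $R_\alpha K_w=P_\alpha$, so let
$x\in D(A)$. Let $j_0$ be the first index with $g_{j_0}\ne0$, and put
$s_j=\sum_{i\le j}g_i^2$. Then $\lambda_j^2\hat G(\lambda_j)\ge s_j/2$, and
$g_j^2/s_j^2\le1/s_{j-1}-1/s_j$ for $j>j_0$. By \eqref{E:RE},
\[
 \norm{R_\alpha K_x}_1
 \le8\sum_{j\ge j_0}\abs{\lambda_jx_j}\frac{\abs{g_j}}{s_j}
 \le8\norm{Ax}\Bigl(\frac2{s_{j_0}}\Bigr)^{1/2}.
\]
Integration in time gives the second estimate in \eqref{E:data}.
\end{proof}

We use positivity through two comparison lemmas. The first is stated for a
general measure space, since it is needed again in Sections~\ref{S:disc}
and~\ref{S:dir}.

\begin{lemm}[$L^1$ comparison]\label{L:L1}
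Let $P$ be a linear contraction of $L^1$ and let $\alpha>0$. Suppose that
$v,\psi,r\in L^1$ satisfy
\[
 v=\alpha^{-1}(1-P)\psi+r,\qquad v\psi\le0\ \text{ a.e.\ outside a set }N .
\]
Then $\norm v_{L^1}\le\norm r_{L^1}+2\norm v_{L^1(N)}$.
\end{lemm}
\begin{proof}
We have $v-\psi/\alpha=r-P\psi/\alpha$. By the sign condition,
\[
 \abs v+\abs\psi/\alpha-2\chi_N\abs v\le\abs{v-\psi/\alpha}
 \le\abs r+\abs{P\psi}/\alpha .
\]
Integrate and use $\norm{P\psi}_{L^1}\le\norm\psi_{L^1}$.
\end{proof}

\begin{lemm}[$L^\infty$ comparison]\label{L:Linf}
Let $\alpha\ge0$ and $v,\rho\in L^\infty(\R)$, and put $q=(\alpha+G)v$. If
$v\,(q+\rho)\le0$ a.e., then $\norm q_\infty\le\norm\rho_\infty$.
\end{lemm}
\begin{proof}
Let $\alpha>0$, so that $\alpha v=q-P_\alpha q$. Where $v>0$ we have
$q\le\norm\rho_\infty$. Elsewhere
$q\le P_\alpha q\le\hat P_\alpha(0)\norm{q_+}_\infty$. Since
$\hat P_\alpha(0)<1$, we get $\norm{q_+}_\infty\le\norm\rho_\infty$. The same
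applies to $-q$. For $\alpha=0$, write
$Gv+\rho=(\epsilon+G)v+(\rho-\epsilon v)$ and let $\epsilon\to0$.
\end{proof}

\begin{theo}[Bounded variation and stability]\label{T:BV}
For all $\alpha\ge0$ we have $\norm{U_\alpha}_{BV}\le C$. If
$\tilde u_\alpha$ and $\tilde W$ belong to a second pair of data satisfying
Assumption~\ref{A:data}, then
\[
 \norm{\uopt_\alpha-\tilde u_\alpha}_{L^1(I)}
 \le C\norm{W-\tilde W}_{L^1(\R,X)},
\]
where $C$ depends only on $A$ and $g$.
\end{theo}
\begin{proof}
Let $\alpha>0$. From \eqref{E:Psi} we get
\[
 \ds U_\alpha=R_\alpha\ds\Psi_\alpha+R_\alpha\cG\,\ds W .
\]
By \eqref{E:mono}, $\ds U_\alpha\,\ds\Psi_\alpha\le0$ outside a set of
measure at most $3\abs s$. Lemma~\ref{L:L1} and \eqref{E:data} give
\[
 \norm{\ds U_\alpha}_1\le C\abs s\norm W_{BV(\R,X)}+12\bar b\abs s .
\]
The stability estimate follows in the same way from the difference of the two
equations \eqref{E:Psi}, with $N=\emptyset$. Both estimates extend to
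$\alpha=0$ by Lemma~\ref{L:basic}.
\end{proof}

In particular, $\uopt_0$ passes from one bound to the other only finitely
often.

\subsection{The regularization error}

We define $\omega(0)=0$ and, for $\alpha>0$,
\begin{equation}\label{E:omega}
 \omega(\alpha):=\frac1\pi\int_\R\frac\alpha{\alpha+\hat G(\tau)}\,
 \frac{d\tau}{1+\tau^2}
 =1-\hat P_\alpha(0)+\int_\R P_\alpha(s)(1-e^{-\abs s})\,ds .
\end{equation}
The second form is Parseval's identity. Since $\hat G\ge c\jt^{-2}$, we have
$\omega(\alpha)\le C\sqrt\alpha$ for every actuator. If $g$ has order $m$ and
$\alpha\le1/2$, then $\omega(\alpha)$ is comparable to $\alpha^{1/m}$,
$\alpha\abs{\log\alpha}$ or $\alpha$, according as $m>1$, $m=1$ or $m<1$.

\begin{theo}\label{T:reg}
For all $\alpha>0$,
\[
 \norm{\uopt_\alpha-\uopt_0}_{L^1(I)}\le C\omega(\alpha),\qquad
 \norm{S(\uopt_\alpha-\uopt_0)}^2_{L^2(I,H)}\le C\alpha\,\omega(\alpha).
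\]
The rate for the control is attained for every actuator: if
$0<3\beta<\min(-a,b)$ and $y_0=y_d=\beta w$, then
$\norm{\uopt_\alpha-\uopt_0}_{L^1(I)}\ge c\,\omega(\alpha)$.
\end{theo}
\begin{proof}
Put $v=U_\alpha-U_0$ and $\psi=\Psi_\alpha-\Psi_0$. Then $v\psi\le0$ and
\begin{equation}\label{E:regdiff}
 \psi=(\alpha+G)v+\alpha U_0,\quad\text{that is,}\quad
 v=R_\alpha\psi-(1-P_\alpha)U_0 .
\end{equation}
By Lemma~\ref{L:L1} and $\min(\abs s,2)\le3(1-e^{-\abs s})$,
\begin{align*}
 \norm v_1\le\norm{(1-P_\alpha)U_0}_1
 &\le(1-\hat P_\alpha(0))\norm{U_0}_1+\int P_\alpha(s)\norm{\ds U_0}_1\,ds\\
 &\le3\,\omega(\alpha)\norm{U_0}_{BV}.
\end{align*}
Theorem~\ref{T:BV} and \eqref{E:stateerr} give the upper bounds.

For the special data we have $z=S\beta$. Hence $\uopt_0=\beta$, and
$\Psi_0=0$ on $(0,2T)$. Lemma~\ref{L:Linf} shows that $q=(\alpha+G)v$
satisfies $\abs q\le\alpha\beta$, so $\abs v=\abs{R_\alpha q}\le2\beta$. The
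constraints are thus inactive for $\uopt_\alpha$, and $\Psi_\alpha=0$ on
$(0,2T)$ as well. By \eqref{E:regdiff}, $q=-\alpha\beta$ on $I$ and
$q=\alpha\beta$ on $(T,2T)$. For $t\in I$ we obtain
\[
 -v(t)=\beta+\alpha^{-1}P_\alpha q(t)
 \ge\beta(1-\hat P_\alpha(0))+2\beta\int_T^{2T}P_\alpha(t-s)\,ds .
\]
Integration over $I$ gives
\[
 \norm v_{L^1(I)}\ge\beta T(1-\hat P_\alpha(0))
 +2\beta\int_0^TsP_\alpha(s)\,ds .
\]
This controls \eqref{E:omega} except for the integral over $\abs s>T$. For
that part we use
\begin{multline*}
 c\int_{\abs s>T}P_\alpha
 \le\int_\R P_\alpha(s)\Bigl(1-\frac{\sin s}s\Bigr)ds
 =\int_0^1\bigl(\hat P_\alpha(0)-\hat P_\alpha(\tau)\bigr)d\tau\\
 \le\frac\alpha{\alpha+\hat G(1)}\le C(1-\hat P_\alpha(0)).
\end{multline*}
This proves the lower bound.
\end{proof}

\subsection{Existence of bang-bang switches}

We have $2G(0)=\sum_jg_j^2/\lambda_j$. This is finite if and only if
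$g\in D(A^{1/2})^*$, a space which equals $H^{-1}(\Omega)$ for the Dirichlet
Laplacian. For an actuator of order $m$ the condition means $m>1$.

\begin{theo}\label{T:jump}
\mbox{}
\begin{enumerate}
\item If $g\notin D(A^{1/2})^*$, then $\uopt_0$ is continuous on $I$ for all
data satisfying Assumption~\ref{A:data}.
\item If $g\in D(A^{1/2})^*$, there are such data for which $\uopt_0=a$ on
$(0,T/2)$ and $\uopt_0=b$ on $(T/2,T)$.
\end{enumerate}
\end{theo}
\begin{proof}
1. Let $\chi_\epsilon$ be the indicator function of $(-\epsilon,\epsilon)$,
and put $\gamma(\epsilon)=\int_{-\epsilon}^\epsilon G$. Since $G$ is even and
decreases in $\abs t$ from $G(0)=\infty$, we have
$0\le G\chi_\epsilon\le\gamma(\epsilon)$ and $\epsilon=o(\gamma(\epsilon))$ as
$\epsilon\to0$. For $x\in X$ write
$K_x\chi_\epsilon=(R_\alpha K_x)(\alpha+G)\chi_\epsilon$. Using
\eqref{E:data} and letting $\alpha\to0$, we find
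\begin{equation}\label{E:dom}
 \norm{K_x\chi_\epsilon}_\infty\le C\gamma(\epsilon)\norm x_X .
\end{equation}
For fixed $t\neq0$ the kernel $K_x$ is bounded near $t$, so
$(K_x\chi_\epsilon)(t)=o(\gamma(\epsilon))$.

By Theorem~\ref{T:BV}, the derivative of $V=U_0w-W$ is the sum of a finite
scalar measure times $w$, a function in $L^1(\R,X)$, and finitely many
$X$-valued point masses outside $I$. Let $t_0\in I$, and let $J$ be the jump
of $U_0$ at $t_0$. Since $\Psi_0=\cG V$, dominated convergence with the bound
\eqref{E:dom} yields
\[
 \Psi_0(t_0+\epsilon)-\Psi_0(t_0-\epsilon)
 =\int_\R(K_{dV(s)}\chi_\epsilon)(t_0-s)=\gamma(\epsilon)\,(J+o(1)).
\]
Multiply by $U_0(t_0+\epsilon)-U_0(t_0-\epsilon)=J+o(1)$. Then \eqref{E:mono}
gives $J^2\le0$.

2. Let $u$ be the control in the statement. As $G$ is bounded, $GU$ is
Lipschitz continuous, and it vanishes at $T$. The function
$\theta(t)=GU(t)/(T-t)$ is thus bounded on $I$ and Lipschitz continuous near
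$T/2$. So there is $n$ with $\abs{\theta(t)-\theta(T/2)}<n\abs{t-T/2}$ for
all $t\in I\setminus\{T/2\}$. Choose $j$ with $g_j\ne0$ and put
\[
 f(t)=(T-t)\bigl(\theta(T/2)+n(t-T/2)\bigr),\qquad
 y_0=0,\qquad y_d=g_j^{-1}(\lambda_jf-f')\varphi_j .
\]
By \eqref{E:adj}, $S^*z=f$. Hence $S^*(Su-z)=GU-f$ is positive on $(0,T/2)$
and negative on $(T/2,T)$, and $u$ is optimal by Lemma~\ref{L:basic}.
\end{proof}

\begin{table}[hbt]
\begin{center}
\begin{tabular}{l|c|c|c}
\hline
actuator & order & worst-case $\norm{\uopt_\alpha-\uopt_0}_{L^1}$ & jumps possible\\
\hline
$g\in L^2(\Omega)$ & $2$ & $\alpha^{1/2}$ & yes\\
Neumann; point, $d=1$ & $3/2$ & $\alpha^{2/3}$ & yes\\
point, $d=2$ & $1$ & $\alpha\abs{\log\alpha}$ & no\\
Dirichlet; point, $d=3$ & $1/2$ & $\alpha$ & no\\
\hline
\end{tabular}
\end{center}
\caption{Theorems~\ref{T:reg} and~\ref{T:jump} for the actuators of
Example~\ref{X:act}.}\label{tab}
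\end{table}

\section{The discrete problem}\label{S:disc}

\subsection{The scheme and its maximum principle}

As in \cite{Tho06}, we describe the space discretization by its stationary
solution operator. Let $L_h$ be a self-adjoint, positive semidefinite
operator of finite rank in $H$, let $0\ne w_h\in H$, and put
\[
 \eta_h:=\norm{L-L_h}_{H\to H}+\norm{w-w_h}.
\]
Let $k=T/M$, $t_n=nk$, $I_n=(t_{n-1},t_n]$ and
$\bar\partial y^n=(y^n-y^{n-1})/k$. Let $y_d^n$ be the mean of $y_d$ over
$I_n$. The discrete problem is
\begin{equation}\tag{$\mathbb P_{kh}$}\label{OCPkh}
\begin{aligned}
 &\min_{a\le u^n\le b}\ \frac k2\sum_{n=1}^M
   \bigl(\norm{y^n-y_d^n}^2+\alpha\abs{u^n}^2\bigr),\\
 &\text{s.t. }L_h\bar\partial y^n+y^n=u^nw_h,\qquad y^0=y_0 .
\end{aligned}
\end{equation}
It is strictly convex for every $\alpha\ge0$, because $w_h\neq0$. Its solution
$\uopt_{\alpha,kh}$ is therefore unique and continuous in $\alpha$. We
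identify sequences with step functions on the intervals $I_n$.

If $L_hf$ and $w_h$ are the linear finite element approximations of $A^{-1}f$
and $A^{-1}g$, the state equation is the usual implicit Euler, or dG(0),
scheme. Then $\uopt_{\alpha,kh}$ also solves the variational discretization
\cite{Hin05} based on this scheme. On convex polyhedra with quasi-uniform
meshes, the standard elliptic estimates give $\eta_h\le Ch^2$ for
$g\in L^2(\Omega)$. They give the same bound for boundary actuators with
$w\in H^2(\Omega)$, if Dirichlet data are imposed by $L^2$ projection, and
$\eta_h\le Ch^{2-d/2}$ for point actuators.

On the complexification of $H$ we define
\[
 \delta(\tau)=\frac{1-e^{-ik\tau}}k,\quad
 Q=(1+i\tau L)^{-1},\quad Q_k=(1+\delta L_h)^{-1},\quad
 Y=Qw,\quad Y_k=Q_kw_h .
\]
Then $\widehat{\cG V}=(Q\hat V,Y)$ and $\hat G=\norm Y^2$. We define $\cG_k$
and $G_k$ by
\[
 \widehat{\cG_kV}=(Q_k\hat V,Y_k),\qquad\hat G_k=\norm{Y_k}^2 .
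\]
These symbols are smooth and $2\pi/k$-periodic. The operators are thus
convolutions with summable combinations of point masses on $k\mathbb Z$. They
act on sequences, and also on arbitrary integrable functions on $\R$.

Sequences given for $n\le M$ are extended by odd reflection at the index
$M+1$, where they are set to zero. Let $U_k$ be this extension of
$\uopt_{\alpha,kh}$, with $U_k^n=0$ for $n\le0$. Put $y_d^0=y_d(0)$. Let
$W_k^0,W_k^1$ be the extensions of the sequences with the values
$y_d^n,\bar\partial y_d^n$ for $1\le n\le M$ and
$(1+t_n)_+z_0,\bar\partial(1+t_n)_+z_0$ for $n\le0$. Put
$W_k=W_k^0+L_hW_k^1$. Then
\begin{equation}\label{E:Wk}
 \norm{W^0-W_k^0}_{L^1(\R,X)}+\norm{W^1-W_k^1}_{L^1(\R,H)}\le Ck .
\end{equation}
On $(-\infty,T)$ this follows from Assumption~\ref{A:data}, because
$\bar\partial y_d^n$ is a weighted mean of $y_d'$ over $I_{n-1}\cup I_n$ for
$n\ge2$ and is bounded for $n=1$. The discrete and the continuous reflection
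differ by a shift of length $k$, which adds at most $k$ times the $BV$ norms.

\begin{lemm}[Discrete positivity]\label{L:dmarkov}
Let $\alpha>0$ and $\Psi_k:=(\alpha+G_k)U_k-\cG_kW_k$. Then $(U_k,\Psi_k)$
satisfies \eqref{E:sign} on $I$. The inverse of $\alpha+G_k$ is
$R_k=\alpha^{-1}(1-P_k)$, where $P_k$ is a nonnegative measure on
$k\mathbb Z$ of mass less than one. Moreover,
\begin{equation}\label{E:Rk}
 \norm{R_k}_{L^1\to L^1}\le2/(\alpha+\min\hat G_k).
\end{equation}
\end{lemm}
\begin{proof}
Put $\zeta^n=y^n-y_d^n$ for $0\le n\le M$ and $\zeta^n=-(1+t_n)_+z_0$ for
$n\le0$. Then $(1+L_h\bar\partial)\zeta=U_kw_h-W_k$ for $n\le M$. With
$\partial^+q^n=(q^{n+1}-q^n)/k$, let $q$ solve
\[
 (1-L_h\partial^+)q^n=\zeta^n\quad(n\le M),\qquad q^{M+1}=0 .
\]
This sequence decays geometrically as $n\to-\infty$. By summation by parts,
the derivative of the discrete cost with respect to $u^n$ is
$k(\alpha u^n+(q^n,w_h))$. The operator
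\[
 (1+L_h\bar\partial)(1-L_h\partial^+)=1-(kL_h+L_h^2)\bar\partial\partial^+
\]
is a symmetric three-point difference operator. So it maps the odd extension
of $q$ to $U_kw_h-W_k$ on all of $\mathbb Z$. Its inverse has the symbol
$Q_k^*Q_k$, whence $(q,w_h)=\cG_k(U_kw_h-W_k)$. This proves the first claim.

We have $Q_k^*Q_k=(1+(kL_h+L_h^2)\abs\delta^2)^{-1}$. Hence
$\hat G_k=\beta+\phi(\abs\delta^2)$, where $\beta\ge0$ comes from the kernel
of $L_h$ and $\phi$ is a finite sum of the kind treated in \eqref{E:SM}. Now
\[
 \hat P_k=\frac{\hat G_k}{\alpha+\hat G_k}
 =\frac\beta{\alpha+\beta}+\frac\alpha{\alpha+\beta}\cdot
  \frac{\phi(\abs\delta^2)}{\alpha+\beta+\phi(\abs\delta^2)} .
\]
By \eqref{E:SM}, the last fraction is a nonnegative combination of functions
$(k^2\mu^2+2-2\cos k\tau)^{-1}$. Expansion in a geometric series shows that
these have nonnegative Fourier coefficients. Thus $P_k\ge0$, and its mass is
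$\hat P_k(0)<1$. Finally, the norm of $R_k$ is at most
$2(1-P_k(\{0\}))/\alpha$, which is twice the mean value of
$(\alpha+\hat G_k)^{-1}$.
\end{proof}

\subsection{Estimates for the linear problem}

Lemma~\ref{L:L1} will reduce the control error to a consistency error for the
unconstrained problem, which we estimate first. From now on we fix $C_0>0$
and suppose
\begin{equation}\label{E:couple}
 \eta_h\le C_0k,\qquad k\le k_0,
\end{equation}
where $k_0\le1/2$ is sufficiently small, depending on $A$, $g$ and $C_0$. If
$\eta_h\le Ch^2$, this admits the balanced choice $k\simeq h^2$ and all
larger time steps.

For a scalar, vector or operator valued function $F(\tau)$ and a positive
function $\vartheta$, we write
\[
 F=\cO(\vartheta)\quad\text{if}\quad
 \norm{F(\tau)}+\jt\norm{F'(\tau)}\le C\vartheta(\tau)
 \quad\text{for }\abs\tau\le\pi/k .
\]
Bounds of this type can be multiplied.

\begin{lemm}\label{L:mult}
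Let $F=\cO(1)$ be a scalar $C^1$ function on $\R$ which is either supported
in $[-\pi/k,\pi/k]$ or $2\pi/k$-periodic. Then $F$ is the Fourier transform
of a measure of norm at most $C\abs{\log k}$.
\end{lemm}
\begin{proof}
Split $F$ by a smooth dyadic partition of unity, periodic in the second case,
into $O(\abs{\log k})$ pieces $F_l$ on which $\jt\simeq2^l$. With norms taken
over $[-\pi/k,\pi/k]$, Carlson's inequality for integrals or series bounds
the norm of the inverse transform of $F_l$ by
$C(\norm{F_l}_\infty+\norm{F_l}_2^{1/2}\norm{F_l'}_2^{1/2})\le C$.
\end{proof}

\begin{lemm}\label{L:lin}
Let \eqref{E:couple} hold and let $\alpha>0$. Then
\begin{align}
 \norm{R_k\cG_kV}_1&\le C\abs{\log k}\,\norm V_{L^1(\R,X)},\label{E:l1}\\
 \norm{R_k\cG_kL_hV}_1&\le C\abs{\log k}\,\norm V_{L^1(\R,H)},\label{E:l2}\\
 \norm{R_k\cG_kV}_1&\le C\abs{\log k}\,\norm V_{BV(\R,H)},\label{E:l3}\\
 \norm{R_k(\cG_k-\cG)V}_1&\le Ck\abs{\log k}\,\norm V_{BV(\R,X)}.\label{E:l4}
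\end{align}
\end{lemm}
\begin{proof}
\emph{Step 1: the symbols.} Let $\abs\tau\le\pi/k$. We have
$\operatorname{Re}\delta\ge0$, $\abs\delta\simeq\abs\tau$ and
$i\tau-\delta=\cO(k\jt^2)$. By the spectral theorem,
\[
 \norm Q,\ \norm{Q_k}\le1,\qquad\norm{LQ},\ \norm{L_hQ_k}\le C\jt^{-1}.
\]
Since $Q'=-iLQ\,Q$ and $Q_k'=-\delta'L_hQ_k\,Q_k$, it follows that
$Qx=\cO(\norm{Qx})$ and $Q_kx=\cO(\norm{Q_kx})$ for $x\in H$. The resolvent
identity gives $Q_k=(1+\Theta)Q$ and $Q=(1+\tilde\Theta)Q_k$ with
\[
 \Theta=i\tau Q_k(L-L_h)+(i\tau-\delta)Q_kL_h,\qquad
 \tilde\Theta=\delta Q(L_h-L)+(\delta-i\tau)QL .
\]
Both are $\cO(k\jt)$ by \eqref{E:couple}. In particular they are bounded, so
$\norm{Q_kx}\simeq\norm{Qx}$ for all $x\in H$.

Put $\sigma=\norm Y=\hat G^{1/2}\ge c\jt^{-1}$. If $k_0$ is small, then
$\abs{(w_h,\varphi_{j_0})}\ge\abs{w_{j_0}}/2$, and so
$\norm{Qw_h}\ge c\jt^{-1}$ too. The numbers $\sigma$ and $\norm{Qw_h}$ differ
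by at most $\eta_h\le C\jt^{-1}$, so they are comparable. We conclude
\begin{gather}
 \norm{Y_k}\simeq\sigma,\qquad
 \hat R_k=(\alpha+\norm{Y_k}^2)^{-1}=\cO(\sigma^{-2}),\label{E:s1}\\
 Y_k-Y=Q_k(w_h-w)+\Theta Y=\cO(k\jt\sigma).\label{E:s2}
\end{gather}
From $\jt^{-1}\le C\sigma$ and the definition of $X$ we also get
\begin{equation}\label{E:s3}
 \norm{Qx}\le C\sigma\norm x_X,\qquad
 \norm{Q_kL_hx}\le C\sigma\norm x,\qquad
 \norm{Q_kx}\le C\jt\sigma\norm x .
\end{equation}

\emph{Step 2: stability.} To bound an operator on a Bochner space $L^1$, it
suffices to consider functions $V=f(t)x$. On these, $R_k\cG_k$ acts by the
periodic multiplier
\[
 \hat R_k\,(Q_kx,Y_k)=\cO(\norm{Q_kx}/\sigma).
\]
So \eqref{E:l1} and \eqref{E:l2} follow from \eqref{E:s3} and
Lemma~\ref{L:mult}. After division by $1+\delta$, the multiplier is
$\cO(\norm x)$. Since
$\norm{(1+\bar\partial)V}_{L^1(\R,H)}\le\norm V_{BV(\R,H)}$, this gives
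\eqref{E:l3}.

\emph{Step 3: consistency at low frequencies.} Fix
$\chi\in C_c^\infty(-\pi,\pi)$ with $\chi=1$ near zero, and let $\Pi$ be the
multiplier $\chi(k\tau)$. By \eqref{E:s1}--\eqref{E:s3},
\[
 (Q_kx,Y_k)-(Qx,Y)=(\Theta Qx,Y_k)+(Qx,Y_k-Y)=\cO(k\jt\sigma^2\norm x_X).
\]
Multiplied by $\hat R_k\chi(k\tau)/(1+i\tau)$, this becomes
$\cO(k\norm x_X)$. Lemma~\ref{L:mult} gives
\[
 \norm{R_k(\cG_k-\cG)\Pi V}_1\le Ck\abs{\log k}\,\norm{V+V'}_{L^1(\R,X)}
\]
for $V\in W^{1,1}(\R,X)$. By mollification, the bound with
$\norm V_{BV(\R,X)}$ on the right holds for all $V\in BV(\R,X)$.

\emph{Step 4: high frequencies.} The kernel of $\Pi$ has mass one, and all
its higher moments vanish. By Taylor's formula,
$\norm{(1-\Pi)f}_{L^1}\le C_nk^n\norm{f^{(n-1)}}_{BV}$ for $n\ge1$. With
$n=1$ and \eqref{E:l1}, this gives the required bound for
$R_k\cG_k(1-\Pi)V$.

For the remaining term, write $\cG V=(\alpha+G)f$ with $f=R_\alpha\cG V$. By
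\eqref{E:data}, $\norm f_{BV}\le C\norm V_{BV(\R,X)}$. We use $n=1$ and
$n=3$, together with $(E_\lambda f)''=\lambda^2E_\lambda f-f$, to get
\[
 \norm{(1-\Pi)E_\lambda f}_1\le C\min(k\lambda^{-2},k^3)\norm f_{BV}
 \le\frac{Ck}{\lambda^2+(\pi/k)^2}\norm f_{BV}.
\]
Summation yields
$\norm{(1-\Pi)\cG V}_1\le Ck(\alpha+\hat G(\pi/k))\norm f_{BV}$. On the other
hand, the norm of $R_k$ is at most $C/(\alpha+\hat G(\pi/k))$ by \eqref{E:Rk}
and \eqref{E:s1}. Hence
$\norm{R_k\cG(1-\Pi)V}_1\le Ck\norm V_{BV(\R,X)}$, and \eqref{E:l4} follows.
\end{proof}

\subsection{Error estimates uniform in the regularization parameter}

\begin{theo}\label{T:main}
Let $g$ be any actuator, and let Assumption~\ref{A:data} and
\eqref{E:couple} hold. Then for all $\alpha\ge0$
\[
 \norm{\uopt_\alpha-\uopt_{\alpha,kh}}_{L^1(I)}\le Ck\abs{\log k},
\]
and
\[
 \norm{\uopt_0-\uopt_{\alpha,kh}}^2_{L^2(I)}
 +\norm{\uopt_0-\uopt_{\alpha,kh}}_{L^1(I)}
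 \le C\bigl(\omega(\alpha)+k\abs{\log k}\bigr).
\]
\end{theo}
\begin{proof}
Let $\alpha>0$, $v=U_k-U_\alpha$ and $\psi=\Psi_k-\Psi_\alpha$. As in
\eqref{E:mono}, we have $v\psi\le0$ outside
$N=(T,T+k)\cup(2T,2T+k)$. With $V=U_\alpha w-W$, the definitions of $\Psi_k$
and $\Psi_\alpha$ give $\psi=(\alpha+G_k)v+\rho$, where
\begin{align*}
 \rho&=\cG_k(U_\alpha w_h-W_k)-\cG V\\
 &=\cG_k(W^0-W_k^0)+\cG_kL_h(W^1-W_k^1)\\
 &\quad+\cG_k\bigl(U_\alpha(w_h-w)+(L-L_h)W^1\bigr)+(\cG_k-\cG)V .
\end{align*}
We apply \eqref{E:l1}, \eqref{E:l2}, \eqref{E:l3} and \eqref{E:l4} to these
four terms, in this order. By \eqref{E:Wk} and Theorem~\ref{T:BV},
\[
 \norm{R_k\rho}_1\le C(k+\eta_h)\abs{\log k}.
\]
Since $v=R_k\psi-R_k\rho$, Lemmas~\ref{L:L1} and~\ref{L:dmarkov} give
$\norm v_1\le\norm{R_k\rho}_1+8\bar bk$. This is the first estimate for
$\alpha>0$. It extends to $\alpha=0$, because both controls converge as
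$\alpha\to0$. The second estimate follows from Theorem~\ref{T:reg} and the
boundedness of the controls.
\end{proof}

\begin{rema}
The power of $k$ cannot be improved for any actuator. Let $u\in\Uad$ be a
nonconstant affine function, and put $y_d=uw-u'Lw$ and $y_0=y_d(0)$. These
data satisfy Assumption~\ref{A:data}, and $y_d$ solves \eqref{E:state}. So
$\uopt_0=u$, and every step function on the grid has $L^1$ distance at least
$ck$ from $u$. We do not know whether the logarithm is necessary.
\end{rema}

Other schemes need not inherit the maximum principle. The continuous one
still reduces their error in the switching function to a linear error.

\begin{theo}\label{T:any}
Let $\alpha\ge0$, $u_d\in\Uad$ and $\phi_d\in L^\infty(I)$. Suppose that the
pair $(u_d,\alpha u_d+\phi_d)$ satisfies \eqref{E:sign}, and put
$\varepsilon=\norm{\phi_d-S^*(Su_d-z)}_{L^\infty(I)}$. Then
\[
 \norm{\phi_d-\psi_0}_{L^\infty(I)}\le2\varepsilon+\bar b\,\alpha .
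\]
\end{theo}
\begin{proof}
Let $v$ and $\rho$ be the odd extensions, vanishing for $t<0$, of
$u_d-\uopt_0$ and $\alpha u_d+\phi_d-S^*(Su_d-z)$. On $I$ we have
$Gv+\rho=\alpha u_d+\phi_d-\psi_0$. Hence $v(Gv+\rho)\le0$ on $\R$, and
Lemma~\ref{L:Linf} gives $\norm{Gv}_\infty\le\varepsilon+\bar b\alpha$.
Finally, $\abs{\phi_d-\psi_0-Gv}\le\varepsilon$ on $I$.
\end{proof}

The hypothesis holds for every variational discretization, on any grid, with
$\phi_d$ the discrete switching function. The number $\varepsilon$ is then
the error of the state and adjoint solvers for the fixed control $u_d$. The
theorem shows that $u_d=\uopt_0$ wherever
$\abs{\psi_0}>2\varepsilon+2\bar b\alpha$. If \eqref{E:meas} happens to hold,
we therefore also obtain
$\norm{u_d-\uopt_0}_{L^1(I)}\le C(\alpha+\varepsilon)^\kappa$.

\section{Dirichlet boundary controls}\label{S:dir}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with smooth boundary
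$\Gamma$, and let $\Sigma=I\times\Gamma$. We now consider \eqref{OCP} for
\[
 \partial_ty-\Delta y=0\ \text{ in }I\times\Omega,\qquad
 y=u\ \text{ on }\Sigma,\qquad y(0)=y_0,
\]
with $\Uad=\{u\in L^2(\Sigma)\mid a\le u\le b\}$. Let $A$ be the negative
Dirichlet Laplacian and $\mathcal H:L^2(\Gamma)\to H$ the harmonic extension.
The very weak form of the state equation is $Ly'+y=\mathcal Hu$. The operator
$S$ is again bounded and injective, so Lemma~\ref{L:basic} applies.

The Hessian now has the positivity property up to a term of lower order. To
see this we use pseudodifferential operators with parameter. Let $\Op^\mu$ be
the class of families $B(\tau)$, $\tau\in\R$, of operators on $\Gamma$ whose
local symbols satisfy
\[
 \abs{\partial_x^{\beta}\partial_\xi^{\gamma}\partial_\tau^n\,\mathsf b(x,\xi,\tau)}
 \le C_{\beta\gamma n}(1+\abs\xi+\abs\tau^{1/2})^{\mu-\abs\gamma-2n},
\]
modulo kernels in $\mathcal S(\R,C^\infty(\Gamma\times\Gamma))$. Through the
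Fourier transform in time, such a family acts on functions on
$\R\times\Gamma$. Let $\partial_1,\dots,\partial_d\in\Op^1$ be the components
of the tangential gradient. We use the following standard facts, see
\cite[Chapters~2 and~3]{Gru96}, and also \cite{BFK92} and \cite{GS95} for
(F3).
\begin{enumerate}
\item[(F1)] Orders add under composition. The commutator of $B\in\Op^\mu$ with
a scalar first order differential operator on $\Gamma$ lies in $\Op^\mu$. For
$\mu\ge0$, $B$ maps $H^{\mu,\mu/2}(\R\times\Gamma)$ boundedly into $L^2$.
\item[(F2)] For $t\ne0$ the kernel $B(t,x,x')$ is smooth, and it decreases
rapidly with all derivatives as $\abs t\to\infty$. If $\mu=-1$, the kernel is
a function bounded by $C(\abs t^{1/2}+\abs{x-x'})^{-d}$.
\item[(F3)] The Dirichlet-to-Neumann operator $\mathcal N(\tau)$ of
$i\tau-\Delta$ in $\Omega$ and the operator
$\Lambda(\tau)=(1-\Delta_\Gamma+i\tau)^{1/2}$ belong to $\Op^1$. They have the
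same principal symbol, so $\mathcal N-\Lambda\in\Op^0$.
\end{enumerate}
We note two consequences. First, for $\mu\ge0$, an operator in $\Op^\mu$ maps
functions in $H^{\mu,\mu/2}$ with support in a fixed compact set boundedly
into $L^1\cap L^2$. Second, for $B\in\Op^{-1}$ we have
$\int_\Gamma\abs{B(t,x,x')}\,dx\le C\abs t^{-1/2}$. A cutoff in $t$ therefore
gives
\begin{equation}\label{E:split}
 B=B_1+B_2,\qquad\norm{B_1}_{L^1\to L^1}\le\tfrac12,\qquad
 B_2\in\mathcal S(\R,C^\infty(\Gamma\times\Gamma)).
\end{equation}
In this section, $\norm\cdot_p$ and $BV$ refer to $\R\times\Gamma$.

\begin{lemm}\label{L:dir}
Let $y_0\in C^\infty(\bar\Omega)$ and $y_d\in C^\infty(\bar I\times\bar\Omega)$.
Put $\cL=\Lambda(\tau)+\Lambda(-\tau)$ and $G_0=\cL^{-1}$.
\begin{enumerate}
\item We have $G_0\in\Op^{-1}$. There are $Z\in\Op^{-1}$ and a function $D$
such that, for every $u\in L^2(\Sigma)$, the odd extension of $S^*(Su-z)$
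equals $G_0(1+Z)U-D$ on $(0,2T)\times\Gamma$. Moreover $\cL D$ and
$\cL\partial_iD$ lie in $L^1\cap L^2$, and $\norm{\ds\cL D}_1\le C\abs s$.
\item For $\alpha>0$ the operator $P_\alpha=(1+\alpha\cL)^{-1}$ is a positive
contraction of $L^1$, and $R_\alpha:=(\alpha+G_0)^{-1}$ equals
$\alpha^{-1}(1-P_\alpha)=P_\alpha\cL$. If $\alpha\le1/2$, then
\begin{equation}\label{E:dirapprox}
 \norm{(1-P_\alpha)f}_1\le C\alpha\abs{\log\alpha}\,\norm f_{BV}.
\end{equation}
\end{enumerate}
\end{lemm}
\begin{proof}
1. Define $W$ as before. The proof of Lemma~\ref{L:refl}, with $\mathcal HU$
in place of $Uw$, shows $S^*(Su-z)=GU-\cG W$ on $\Sigma$, where now
$\cG=\mathcal H^*Q^*Q$ and $G=\cG\mathcal H$. For smooth $f$, the function
$Y=Q\mathcal Hf$ solves $(i\tau-\Delta)Y=0$ with boundary value $f$. Green's
formula gives $(\mathcal N(\tau)f,f)=\norm{\nabla Y}^2+i\tau\norm Y^2$ and
$\mathcal N(\tau)^*=\mathcal N(-\tau)$. Hence
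\[
 G=\frac{\mathcal N(\tau)-\mathcal N(-\tau)}{2i\tau},\qquad\text{while}\qquad
 G_0=\frac{\Lambda(\tau)-\Lambda(-\tau)}{2i\tau}.
\]
This divided difference lowers the order by two. For
$\abs\tau\ge1+\abs\xi^2$ this follows from the Leibniz rule, and otherwise from
the representation
$\frac1{2i}\int_{-1}^1(\partial_\tau\mathsf b)(x,\xi,\theta\tau)\,d\theta$.
By (F3), $G_0\in\Op^{-1}$ and $Z:=\cL(G-G_0)\in\Op^{-1}$, and $G=G_0(1+Z)$.

Write $W=\mathcal HW_\Gamma+LF$ with $W_\Gamma=W|_\Gamma$ and $F=-\Delta W$.
Both functions are smooth in space, piecewise smooth in time, and compactly
supported. Then
\[
 \cG W=GW_\Gamma-\partial_\nu p,\qquad
 \hat p=(A-i\tau)^{-1}(A+i\tau)^{-1}\hat F .
\]
We have $\norm{\hat F}_{H^2(\Omega)}\le C\jt^{-1}$. The spectral theorem gives
$\norm{\hat p}\le C\jt^{-3}$, and repeated use of elliptic regularity gives
$\norm{\hat p}_{H^6(\Omega)}\le C$. By interpolation and the trace
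inequalities,
\[
 \norm{\partial_\nu\hat p}_{H^3(\Gamma)}
 +\jt^{3/2}\norm{\partial_\nu\hat p}_{L^2(\Gamma)}\le C\jt^{-3/4}.
\]
Thus $\partial_\nu p\in H^{3,3/2}$. Let $\chi\in C_c^\infty(\R)$ equal one on
$[0,2T]$, and put $D=GW_\Gamma-\chi\partial_\nu p$. Then
\begin{align*}
 \cL D&=(1+Z)W_\Gamma-\cL(\chi\partial_\nu p),\\
 \cL\partial_iD&=(1+Z)\partial_iW_\Gamma+\cL[\partial_i,G]W_\Gamma
   -\cL\partial_i(\chi\partial_\nu p).
\end{align*}
These functions lie in $L^1\cap L^2$ by the first consequence noted above. The
bound for $\ds\cL D$ holds because $Z$ is bounded on $L^1$ and commutes with
$\ds$, and because $\partial_t\cL\in\Op^3$.

2. The semigroups $e^{-s\Lambda(\pm\tau)^2}=e^{-s(1-\Delta_\Gamma\pm\partial_t)}$
consist of positive contractions of $L^1$, and
$\norm{f-e^{-s\Lambda^2}f}_1\le C\min(\sqrt s,1)\norm f_{BV}$. The
subordination formula
\[
 e^{-r\Lambda}=\frac r{2\sqrt\pi}\int_0^\infty
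 s^{-3/2}e^{-r^2/(4s)}e^{-s\Lambda^2}\,ds
\]
shows that $e^{-r\cL}=e^{-r\Lambda(\tau)}e^{-r\Lambda(-\tau)}$ is a positive
contraction with
$\norm{f-e^{-r\cL}f}_1\le Cr\log(2+1/r)\norm f_{BV}$. The claims follow from
$P_\alpha=\int_0^\infty e^{-r}e^{-\alpha r\cL}\,dr$.
\end{proof}

\begin{theo}\label{T:dir}
Let $y_0\in C^\infty(\bar\Omega)$ and $y_d\in C^\infty(\bar I\times\bar\Omega)$;
no compatibility condition is required. Then
\[
 \norm{\uopt_\alpha}_{BV(\Sigma)}
 +\norm{\uopt_\alpha}_{L^2(I,H^{1/2}(\Gamma))}\le C
 \qquad\text{for all }\alpha\ge0,
\]
and for $0<\alpha\le1/2$
\[
 \norm{\uopt_\alpha-\uopt_0}_{L^1(\Sigma)}\le C\alpha\abs{\log\alpha},\qquad
 \norm{S(\uopt_\alpha-\uopt_0)}_{L^2(I,H)}\le C\alpha\abs{\log\alpha}^{1/2}.
\]
\end{theo}
\begin{proof}
Define $\Psi_\alpha=(\alpha+G_0)U_\alpha+G_0ZU_\alpha-D$. By
Lemma~\ref{L:dir}, the inequality \eqref{E:mono} holds for almost every
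$x\in\Gamma$. By Lemma~\ref{L:basic}, it suffices to prove the regularity
bounds for $\alpha>0$. We drop the index $\alpha$ in Steps 1--3.

\emph{Step 1: variation in time.} We have
$\ds U=R_\alpha\ds\Psi+P_\alpha(\ds\cL D-Z\ds U)$. Split $Z=Z_1+Z_2$ as in
\eqref{E:split}. Since $Z_2$ is smooth, $\norm{Z_2\ds U}_1\le C\abs s$.
Lemma~\ref{L:L1} gives $\norm{\ds U}_1\le C\abs s+\frac12\norm{\ds U}_1$, and
hence $\norm{\ds U}_1\le C\abs s$.

\emph{Step 2: variation in space.} On $\Sigma$, the control is the pointwise
projection of $\alpha^{-1}(D-G_0(1+Z)U)$ onto $[a,b]$. So
$\partial_iU\in L^2$, with compact support. At almost every point either
$\Psi=0$ or $U\in\{0,\pm a,\pm b\}$. As gradients vanish almost everywhere on
level sets, $\partial_iU\,\partial_i\Psi=0$. Furthermore,
\[
 \partial_i\Psi=(\alpha+G_0)\partial_iU+G_0\rho_i,\qquad
 \rho_i=\cL\bigl([\partial_i,G_0]+\partial_iG_0Z\bigr)U-\cL\partial_iD .
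\]
The operator applied to $U$ in $\rho_i$ lies in $\Op^0$, so
$\norm{\rho_i}_1+\norm{\rho_i}_2\le C$. Lemma~\ref{L:L1} gives
$\norm{\partial_iU}_1\le\norm{P_\alpha\rho_i}_1\le C$.

\emph{Step 3: the $H^{1/2}$ bound.} Take the $L^2$ product of the equation for
$\partial_i\Psi$ with $\partial_iU$. As $G_0$ is self-adjoint and positive,
we get $(G_0\partial_iU,\partial_iU)\le(G_0\rho_i,\rho_i)\le C$. Since
$\sum_i\partial_i^*\partial_i=-\Delta_\Gamma$ and
$[\partial_i^*,G_0]\partial_i\in\Op^0$, it follows that
$(-\Delta_\Gamma G_0U,U)\le C$. For an eigenvalue $\mu$ of $-\Delta_\Gamma$,
\[
 \mu^{1/2}\le C\Bigl(\frac\mu{2\operatorname{Re}(1+\mu+i\tau)^{1/2}}
 +\jt^{1/2}\Bigr).
\]
The first term on the right is the symbol of $-\Delta_\Gamma G_0$. The second
is controlled by the norm of $U$ in $H^{1/4}(\R,L^2(\Gamma))$, which is bounded
because $\norm{\ds U}_2^2\le C\abs s$ by Step~1. So $U$ is bounded in
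$L^2(\R,H^{1/2}(\Gamma))$.

\emph{Step 4: the rate.} Let $e=\uopt_\alpha-\uopt_0$ and $v=U_\alpha-U_0$.
Then
\[
 v=R_\alpha(\Psi_\alpha-\Psi_0)-P_\alpha Zv-(1-P_\alpha)U_0 .
\]
Lemma~\ref{L:L1}, \eqref{E:split} and \eqref{E:dirapprox} give
\begin{equation}\label{E:dirrate}
 \norm v_1\le C\alpha\abs{\log\alpha}+2\norm{Z_2v}_1 .
\end{equation}
Since $v$ is odd, $Z_2v(t,x)=\int_\Sigma e\,\theta$ with
$\theta(s,x')=Z_2(t-s,x,x')-Z_2(t-2T+s,x,x')$. This function is smooth and
vanishes at $s=T$. Extend it constantly along normals, and multiply it by the
distance to $\Gamma$ and by a cutoff. The result is a smooth function $\phi$
with $\phi(T)=0$, and with $\phi=0$ and $-\partial_\nu\phi=\theta$ on $\Sigma$.
By the very weak formulation,
\[
 \abs{Z_2v(t,x)}=\abs{(Se,-\partial_s\phi-\Delta\phi)_{L^2(I,H)}}
 \le\frac C{1+t^2}\norm{Se}_{L^2(I,H)} .
\]
With \eqref{E:stateerr} we obtain
$2\norm{Z_2v}_1\le C(\alpha\norm v_1)^{1/2}\le\frac12\norm v_1+C\alpha$.
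Inserting this in \eqref{E:dirrate} proves the estimate for the control, and
\eqref{E:stateerr} then gives the one for the state.
\end{proof}

A function in $H^{1/2}$ of a connected compact manifold which takes only two
values is constant, see \cite{Bre02}. So for almost every $t$, the optimal
Dirichlet control $\uopt_0(t,\cdot)$ is bang-bang on a component of $\Gamma$
only if it is constant there.

\end{document}
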